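\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\noindent
{\Large Chaos at Finite Resolution:\\ the Lyapunov Exponent and the Role of Noise}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} The Lyapunov exponent $\lambda$ is commonly believed to be independent of the
resolution $\delta$ at which it is measured, as soon as $\delta$ is small. We show that for the
classical two-trajectory method this belief is false. We construct a $C^\infty$ diffeomorphism,
with a single physical measure and $\lambda=h_{KS}>0$, whose measured exponent tends to zero as
$\delta\to0$. A little randomness removes the discrepancy, and we determine how much is needed.
With independent errors of relative size $\exp(-|\ln\delta|^a)$, $a>0$, the method converges for
all smooth systems with invertible derivative if and only if $a\le1$.

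\section{Introduction}

The Lyapunov exponent describes infinitesimal errors, while every error that one can prepare or
observe is finite. This difference is usually considered harmless. Caprara and Vulpiani (2016)
base on it their argument for the objective character of chaos: the Kolmogorov-Sinai entropy
$h_{KS}$ and the exponent $\lambda$ are both obtained at a finite resolution, and both should lose
any trace of it once it is fine enough.

For the entropy this is a classical theorem: the entropy $h(\epsilon)$ of a grid of side $\epsilon$
tends to $h_{KS}$. The case of $\lambda$ is more delicate. Its definition lets the separation
vanish first and the time diverge afterwards, an order on which those authors, and recently
Valad\~ao {\it et al.} (2026), are explicit. An observer with a given resolution proceeds in the
opposite order. The standard procedure, due to Benettin, Galgani and Strelcyn (1976), follows two
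trajectories and periodically brings their distance back to a fixed value $\delta$. The finite size
Lyapunov exponent (Aurell {\it et al.} 1997; Cencini and Vulpiani 2013) develops the same idea.
The dependence of the outcome on $\delta$ has been examined numerically (Tancredi {\it et al.} 2001;
Dubeibe and Berm\'udez-Almanza 2014). To our knowledge, it has not been decided whether the two
limits can be exchanged for a general smooth system.

The closest rigorous results concern products of matrices. A small perturbation can lower the
exponent by exchanging a fast and a slow direction on a rarely visited set. This idea of
Ma\~n\'e was carried out by Bochi (2002), by Bocker-Neto and Viana (2017) for H\"older cocycles, and
by Wang and You (2013) for smooth ones. Conversely, Ledrappier and Young (1991) proved that
exponents are stable under suitable random perturbations of the matrices; see also Froyland
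{\it et al.} (2015). We borrow both mechanisms. The discontinuity results, however, are free to
choose a new cocycle for each size of the perturbation. Here there is only one map, and its own
nonlinearity has to perform the exchange, at every small $\delta$ and along the orbits that one
actually observes.

We shall see that this can happen, in a form so strong that the chaos disappears altogether from the
measurement. We shall also see that a noise much weaker than the nonlinear terms is enough to
prevent it.

\section{About the two limits}

Let $X$ be an open subset of a flat space, i.e., of the product of a torus and a Euclidean space.
Let $f:X\to X$ be a $C^2$ map with invertible derivative, and $\mu$ an ergodic probability measure
with compact support and largest Lyapunov exponent $\lambda$. The {\it basin} of $\mu$ consists of
the points whose orbit $x_j=f^j(x)$ is relatively compact in $X$ and reproduces the
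$\mu$-averages of all continuous functions. Such an orbit visits a Borel set with lower and upper
frequencies lying between the measures of its interior and of its closure.

Given a unit vector $v_0$, the two-trajectory method defines numbers $\rho_j>0$ and unit vectors
$v_j$ by
$$
\rho_j\,v_{j+1}={f(x_j+\delta v_j)-f(x_j)\over\delta}+\eta_j\,.
\eqno(1)
$$
The vectors $\eta_j$ are errors in the placement of the second trajectory; they vanish in the
original method. We denote by $\lambda^+_\delta$ and $\lambda^-_\delta$ the upper and lower limits
of $J^{-1}\sum_{j<J}\ln\rho_j$ as $J\to\infty$.

\medskip\noindent
{\bf Theorem 1} {\it For every $a>1$ there are a $C^\infty$ diffeomorphism $f$ of such a set $X$
and an ergodic measure $\mu$ with the following properties.
\\
a) Lebesgue almost every point of $X$ is in the basin of $\mu$, and
$$
\lambda=h_{KS}=\ln{3+\sqrt5\over2}\,.
$$
b) For $\mu$-almost every $x$, and also for Lebesgue almost every $x$,
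$$
\limsup_{\delta\to0}\ \sup\lambda^+_\delta\le0\,,
$$
where the supremum is over all $v_0$ and all errors with $|\eta_j|\le\exp(-|\ln\delta|^a)$.
\\
c) Without errors, $\lim_{\delta\to0}\lambda^\pm_\delta=0$ for the same $x$ and for every $v_0$
outside a fixed proper linear subspace.
\\
If $a>2$ one can take $\dim X=8$.}

\medskip\noindent
{\bf Theorem 2} {\it Let $f$ and $\mu$ be arbitrary, as at the beginning of this section. Let the
$\eta_j$ be independent and uniform in the ball of radius $\sigma(\delta)$, where
$\sigma(\delta)\to0$ and $\sigma(\delta)\ge\delta^k$ for some fixed $k\ge1$. Given $x$ in the basin
of $\mu$ and $\beta>0$, for all small $\delta$ and every $v_0$ one has
$|\lambda^\pm_\delta-\lambda|<\beta$ almost surely.}

\medskip
Together, the two theorems give the threshold $a=1$ announced in the abstract. Theorem 1 is the
main result, and its proof occupies Sections 3--5.

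It is convenient to remove the normalization from Eq.~(1). Put
$$
H_x(V)={|V|\over\delta}\Big[f\Big(x+\delta{V\over|V|}\Big)-f(x)\Big]\,,\qquad H_x(0)=0\,.
$$
If $V_0=v_0$ and $V_{j+1}=H_{x_j}(V_j)+|V_j|\eta_j$, then $v_j=V_j/|V_j|$ and
$|V_J|=\prod_{j<J}\rho_j$. The map $H_x$ is positively homogeneous, and Taylor's formula gives, on
compact sets,
$$
{\rm Lip}\big(H_x-Df(x)\big)\le C\delta\,,\qquad |H_x(V)-H_{x'}(V)|\le C|x-x'|\,|V|\,,
\eqno(2)
$$
where $C$ depends only on a bound for $D^2f$. Here and below, $c$ and $C$ are positive constants
which may change from line to line and never depend on $\delta$.

The idea of the example is the following. A chord of a curved attractor does not lie on the
attractor, so the rescaled trajectory is always slightly off it. There we can act on the second
trajectory without touching the first one, or the derivative along it. We use this freedom to turn
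the separation, from time to time, exactly into a contracting direction. The times are chosen by an
auxiliary system, which we describe first.

\section{A slow clock}

Choose an integer $n\ge2$ and a real number $p$ such that
$$
{1\over n-1}<p<{a\over n}\,.
\eqno(3)
$$
If $a>2$ we can take $n=2$. Let $\alpha=(2^{1/(n+1)},\dots,2^{n/(n+1)})$, and write $|y|$ for the
distance of $y\in\mathbb T^n$ from the origin. The numbers $1,\alpha_1,\dots,\alpha_n$ form a basis
of a real number field, hence (Cassels 1957, Ch.~V)
$$
|q\alpha|\ge c\,q^{-1/n}\qquad(q=1,2,\dots)\,.
\eqno(4)
$$
On $\mathbb T^{n+1}$ we use the coordinates $\theta=s\omega+(0,y)$, with $\omega=(1,\alpha)$,
$-1/2\le s<1/2$ and $y\in\mathbb T^n$. Let $\psi$ be a smooth function, equal to
$c_*(s^2+|y|^{2n-2})$ near the origin and positive elsewhere, and let $g^\tau$ be the flow
$$
\dot\theta=\psi(\theta)\,\omega\,.
$$
This is a linear flow with one stopping point, of the kind introduced by Stepanoff (see Oxtoby
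1953). Crossing the slab $-1/2\le s<1/2$ takes a time between $c$ and $C|y|^{1-n}$, and changes $y$
into $y+\alpha$.

Since $|y|^{1-n}$ is integrable, there is an invariant probability $\nu\propto d\theta/\psi$. It is
ergodic, because almost all orbits are those of the linear flow. All but countably many of the maps
$g^\tau$ are then ergodic (Pugh and Shub 1971). Multiplying $\psi$ by a constant, we may assume
that $g=g^1$ is one of them.

For a tangent vector $B=B_s\omega+(0,B_y)$ the variational equation reads
$$
\dot B_y=0\,,\qquad {d\over d\tau}\Big({B_s\over\psi}\Big)={\nabla_y\psi\cdot B_y\over\psi}\,.
\eqno(5)
$$
Thus $Dg$ preserves $B_y$ and the vector field $\psi\omega$. By recurrence all the exponents of $g$
vanish, and by Ruelle's (1978) inequality so does its entropy.

For a small $\ell>0$, to be fixed later, define an entrance box and an exit box,
$$
I=\{g^\tau(-\ell,y):0\le\tau<1,\ |y|<\ell\}\,,\quad
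O=\{g^{\tau'}(\ell,y):0\le\tau'<1,\ |y|<\ell\}\,.
$$
They are disjoint and contained in the first of the two sets
$$
\Omega'=\{|s|\le2\ell,\ |y|\le\ell\}\,,\qquad \Omega=\{|s|<3\ell,\ |y|<2\ell\}\,.
$$
On $I$ the measure $\nu$ is a constant multiple of $d\tau\,dy$. A point of $I$ with $y\ne0$ reaches
$O$ after $N$ iterations of $g$, where
$$
\tau'=\tau+N-R(y)\,,\qquad R(y)={2\over c_*|y|^{n-1}}\arctan{\ell\over|y|^{n-1}}\,.
\eqno(6)
$$
For small $|y|$ one has $N\asymp|y|^{1-n}$. We call {\it passage} the $N+1$ steps which start at the
successive points of this orbit segment, from the one in $I$ to the one in $O$.

Given a small $d>0$, a passage is {\it close} if $|y|<d$. The steps between two consecutive close
passages form a {\it gap}. A gap and the close passage which follows it form a {\it cycle}.

\medskip\noindent
{\bf Lemma 1} {\it There are constants $c_1,C_1,K$, independent of $\ell$ and $d$, with the
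following property. If $d$ is small enough in terms of $\ell$, and
$T=10\lfloor c_1d^{-n}\rfloor$, then every gap has between $T$ and $KT$ steps, and at most
$C_1\ell T$ of them start in $\Omega$.}

\medskip\noindent
{\it Proof.} Let $y_0$ and $y_q=y_0+q\alpha$ belong to consecutive close passages. From
$|q\alpha|<2d$ and (4) we get $q\ge cd^{-n}$, which gives the lower bound on the gap.

The lattice $\{(d^nj,\ (j\alpha-m)/d):j\in\mathbb Z,\ m\in\mathbb Z^n\}$ has covolume one and, by
(4), its shortest vector is bounded below uniformly in $d$. By Minkowski's second theorem its
covering radius is bounded. Applying this with $d$ replaced by a small constant multiple of $d$, we
see that any $Cd^{-n}$ consecutive points of a rotation orbit meet every ball of radius $d$. Hence
$q\le Cd^{-n}$.

The intermediate points $y_1,\dots,y_{q-1}$ satisfy $|y_i|\ge d$ and, again by (4), are at mutual
distances at least $cd$. Surrounding them with disjoint balls, we obtain for $\varrho\ge d$
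$$
\sum_{|y_i|<\varrho}|y_i|^{1-n}\le Cd^{-n}\int_{|y|<2\varrho}|y|^{1-n}dy\le C\varrho\,d^{-n}\,.
$$
With $\varrho$ larger than the diameter of the torus this bounds the length of the gap, and with
$\varrho=2\ell$ it bounds the number of steps in $\Omega$. The two incomplete crossings at the ends
add only $O(1/\ell)$ steps. $\square$

\medskip
Put $\gamma=4/|\ln d|$. A close passage, and its cycle, are {\it regular} if the three numbers
$\tau$, $\tau'$ and $|y|/d$ lie in $[\gamma,1-\gamma]$. We record three facts, valid for fixed
$\ell$ and small $d$.
\\
I- A regular passage has $N\le C(\gamma d)^{1-n}=o(T)$.
\\
II- Along a regular cycle $\psi\ge c(\gamma d)^{2n-2}$. Therefore, by (5), the product of the
matrices $Dg$ over any part of the cycle has norm at most $T^C$.
\\
III- Let $\theta$ be in the basin of $\nu$. Close passages occur with a positive frequency, so a
cycle which begins at time $J$ has length $o(J)$. Irregular ones begin with upper frequency at most
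$C\gamma d^n$, because $\tau$ and $\tau'$ are both uniform for each $y$. The steps of all close
passages have upper frequency at most $\nu\{|s|\le2\ell,\ |y|\le d\}\le Cd$.

\section{An explicit example}

The phase space is $X=\mathbb T^{n+1}\times(\mathbb C\setminus\{0\})^2\times\mathbb R$, with points
$(\theta,z,w)$ and the flat metric of $\mathbb T^{n+1}\times\mathbb R^5$. We write $z=e^\xi$ and
$\xi=r+i\phi$; functions and products of vectors in $\mathbb C^2$ are taken componentwise. Let
$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \kappa={1\over100}\,,\qquad
{\cal L}(r+i\phi)=\kappa r+i(A\phi+\kappa r)\,.
$$
The eigenvalues of $A$ are $\Lambda=(3+\sqrt5)/2$ and $1/\Lambda$, with unit eigenvectors
${\bf e}=(e_1,e_2)$ and ${\bf e}'=(-e_2,e_1)$, where $0<e_2<e_1$. As a real linear map, ${\cal L}$
has eigenvalues $\Lambda,1/\Lambda,\kappa,\kappa$, and $u_0=i{\bf e}$ is its dominant eigenvector.
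Its norm is less than $2.7$, and less than $0.4$ on the orthogonal complement of $u_0$.

Put $b_0=3^{-10(K+1)}$. Let $b(\theta)$ be smooth, with values in $[b_0,\Lambda^3]$, equal to
$\Lambda^3$ on $\Omega'$ and to $b_0$ outside $\Omega$. Our map is
$$
f(\theta,\xi,w)=\Big(g(\theta),\ {\cal L}\big(\xi+S_2(\theta,w)\big),\
b(\theta)\big(w+S_1(\theta,r)\big)\Big)\,.
\eqno(7)
$$
The ``kicks'' $S_1$ and $S_2$, constructed below, vanish unless $\theta\in I$ and $\theta\in O$
respectively. Each of them is thus a shear, and $f$ is a diffeomorphism. The attractor will be
$$
{\cal A}=\{r=0,\ w=0\}\,.
$$
Note that $w$ is usually contracted, but is amplified faster than $\phi$ during a passage.

\subsection{The invariant chords}

If $|z_1|=|z_2|=1$, we write a nearby point as $z(1+\zeta)$. Its distance from $z$ is $|\zeta|$ and,
in the absence of kicks, $\zeta$ evolves by
$$
F(\zeta)=\exp\big({\cal L}\ln(1+\zeta)\big)-1={\cal L}\zeta+O(|\zeta|^2)\,,
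$$
whatever the value of $z$. Since $\Lambda$ is a simple eigenvalue, the implicit function theorem
provides real-analytic functions $u(t)$ and $\rho(t)$ near $t=0$ such that
$$
F(tu(t))=\rho(t)\,tu(t)\,,\qquad |u(t)|=1\,,\qquad u(0)=u_0\,,\qquad\rho(0)=\Lambda\,.
\eqno(8)
$$
The separations $tu(t)$, $t=\pm\delta$, are the ones that the method reproduces at each step. The
next lemma shows that the position of the second trajectory alone reveals $t$, including its sign.

\medskip\noindent
{\bf Lemma 2} {\it Let $r(t)={\rm Re}\ln(1+tu(t))$. There is a linear form $m$ on $\mathbb R^2$
such that $m(r(t))=t^3+O(t^4)$.}

\medskip\noindent
{\it Proof.} Let $\xi=\ln(1+tu(t))=r+i\phi$, $\xi'={\cal L}\xi=\kappa r+i\varphi$ and $q=1/\rho(t)$.
Then $r=O(t^2)$ and $\varphi=\Lambda t\,{\bf e}+O(t^2)$. Eq.~(8) says that
$$
\xi=\ln\big(1+q(e^{\xi'}-1)\big)=q\xi'+{q(1-q)\over2}\,\xi'^2+q_3\,\xi'^3+O(t^4)\,,
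$$
with $q_3$ real. The real and imaginary parts give
$$
r_k=-c(t)\varphi_k^2+O(t^4)\,,\qquad \phi=q\varphi+O(t^3)\,,\qquad
c(t)={q(1-q)\over2(1-q\kappa)}\,,
$$
and $c(0)>0$. Insert these in $\varphi=A\phi+\kappa r$ and take the scalar product with ${\bf e}'$:
$$
(1-\Lambda^{-2})\,\varphi\cdot{\bf e}'=-\kappa\,c(0)\Lambda^2e_1e_2(e_2-e_1)\,t^2+O(t^3)\,.
$$
The coefficient of $t^2$ is not zero. Finally,
$$
{r_1\over e_1^2}-{r_2\over e_2^2}
=c(t)\,{\varphi\cdot{\bf e}'\over e_1e_2}\Big({\varphi_1\over e_1}+{\varphi_2\over e_2}\Big)+O(t^4)\,,
$$
which is a nonzero multiple of $t^3$, up to $O(t^4)$. $\square$

\medskip
Inverting $t\mapsto m(r(t))^{1/3}$, we obtain an analytic function $\vartheta$ of $m(r)^{1/3}$,
defined for small $|m(r)|$, such that $\vartheta(r(t))=t$. Where $\vartheta\ne0$, its derivatives of
order $k$ with respect to $r$ are $O(|\vartheta|^{-3k})$.

\subsection{The kicks}

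Suppose that the separation is $(\zeta,w)=(tu(t),0)$ at the entrance of a passage, and that we add
$\Lambda^{-N}t$ to $w$. After $j\le N$ steps of the method the separation is
$(\zeta_j,w_j)=t(Z_j,W_j)/G_j$, where $Z_0=u(t)$, $W_0=0$ and
$$
Z_{j+1}={G_j\over t}F\Big({tZ_j\over G_j}\Big)\,,\quad W_{j+1}=\Lambda^{3(j+1)-N}\,,\quad
G_j=(Z_j\cdot Z_j+W_j^2)^{1/2}\,.
\eqno(9)
$$
At the exit $\zeta_N$ is exponentially small, and we want to cancel it by a kick which depends only
on $w_N$. In the next lemma $\mathbb C^2$ is regarded as $\mathbb R^4$, and holomorphic extensions
take values in the complexification of $\mathbb R^4$.

\medskip\noindent
{\bf Lemma 3} {\it There is $c_2>0$ such that, for all large $N$, there is a holomorphic function
$\Psi_N$ on $|w|<c_2/N$, real for real $w$ and bounded by $C\Lambda^{-N}$, for which}
$$
w_N=t\big(1+O(\Lambda^{-2N})\big)\,,\qquad \Psi_N(w_N)=-\ln(1+\zeta_N)\qquad
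\big(0<|t|<c_2/2N\big)\,.
$$

\noindent
{\it Proof.} We continue (9) to complex $t$ with $|t|\le2c_2/N$, keeping the scalar product bilinear
and using the principal square root. We claim that $|\Lambda^{-j}Z_j-u_0|\le1/10$ for all $j\le N$.

Suppose that this holds for $i\le j$. Then ${\rm Re}\,G_i^2\ge0.79\,\Lambda^{2i}$, so $G_i$ is
holomorphic and $|G_i|\ge0.8\,\Lambda^i$. It follows that
$$
|Z_{i+1}-{\cal L}Z_i|\le C|t|\,{|Z_i|^2\over|G_i|}\le C|t|\Lambda^i\,.
$$
Since $\|{\cal L}^i\|\le C\Lambda^i$ and $Z_0=u_0+O(t)$, summation gives
$|\Lambda^{-j-1}Z_{j+1}-u_0|\le C(j+2)|t|$. This is at most $1/10$ if $c_2$ is small, which proves
the claim.

Now $W_N=\Lambda^{2N}$ and $|Z_N|\le2\Lambda^N$, whence $\zeta_N=O(\Lambda^{-N})$ and
$w_N=t(1+O(\Lambda^{-2N}))$ on the whole disc. By Rouch\'e's theorem $w_N$ has a holomorphic
inverse $t(w)$ on $|w|<c_2/N$, real on the real axis. Take
$\Psi_N(w)=-\ln(1+\zeta_N(t(w)))$. $\square$

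\medskip
It remains to localize the kicks. For $0<|t|<1$ put
$$
d(t)=\big|\ln|t|\big|^{-p}\,.
$$
Let $\gamma_N=1/\ln N$. Choose smooth functions $\chi_N$ with values in $[0,1]$, supported in
$[\gamma_N/2,1-\gamma_N/2]$, equal to one on $[\gamma_N,1-\gamma_N]$, and with derivatives of order
$k$ bounded by $C_k(\ln N)^k$. For $\theta$ in $I$ or in $O$, one of the phases $\tau,\tau'$ is a
coordinate of $\theta$, and for each $N$ we define the other one by (6). Set
$$
\Gamma_N(\theta,t)=\chi_N(\tau)\,\chi_N(\tau')\,\chi_N\big(|y|/d(t)\big)\,,
$$
with $\Gamma_N=0$ for $t=0$ and for $|t|\ge1$. For a given $\theta$, only the true length $N$ of the
passage can give a nonzero value. We define
$$
S_1=\sum_{N\ge N_0}\Lambda^{-N}\vartheta(r)\,\Gamma_N(\theta,\vartheta(r))\ \ \mbox{on } I\,,\qquad
S_2=\sum_{N\ge N_0}\Psi_N(w)\,\Gamma_N(\theta,w)\ \ \mbox{on } O\,,
$$
each term being extended by zero.

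Let us check that these functions are smooth. On the support of $\Gamma_N$ we have $|R(y)-N|<1$, so
$|y|\asymp N^{-1/(n-1)}$. By (3),
$$
\ln N\ \ll\ c\Big({N^{1/(n-1)}\over\ln N}\Big)^{1/p}\le\big|\ln|t|\big|\le CN^{1/(p(n-1))}=o(N)\,.
$$
The lower bound shows that, for large $N$, the support lies well inside the domain of $\vartheta$ or
of $\Psi_N$. The upper bound shows that every fixed power of $1/|t|$ is $e^{o(N)}$. The derivatives
of $R$ grow polynomially in $N$, and those of $\Psi_N$ are controlled by Cauchy's estimates.
Therefore, for every $k$, the $N$-th term has $C^k$ norm at most $e^{o(N)}\Lambda^{-N}$, and both
series converge in $C^\infty$.

Each term vanishes near ${\cal A}$, so the kicks vanish to infinite order on ${\cal A}$. Once $\ell$
is fixed, we take $N_0$ so large that their $C^2$ norms are at most one. In particular
$|S_1|\le|r|$ and $|S_2|\le|w|$.

\subsection{The attractor}

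Let $\mu$ be the product of $\nu$ with the uniform measure in $\phi$, on ${\cal A}$. It is ergodic,
since $g$ is ergodic and $A$ is mixing, and its entropy is $\ln\Lambda$. On ${\cal A}$ the
derivative is block diagonal, with blocks $Dg$, ${\cal L}$ and $b$.

We take $\ell$ so small that $\nu(\overline\Omega)\le1/2$. Then $\int\ln b\,d\nu<0$, so
$\lambda=\ln\Lambda$. One step multiplies $|(r,w)|$ by at most $\kappa$ outside $\Omega$, and by at
most $2\Lambda^3$ inside. As $2\Lambda^3\kappa<1$, we conclude that
$$
(r_j,w_j)\to0\ \mbox{ exponentially fast, whenever $\theta$ is in the basin of $\nu$.}
\eqno(10)
$$
For such $\theta$ the angles obey $\phi_{j+1}=A\phi_j+\varphi_j$, where $\varphi_j$ decays
exponentially and does not depend on $\phi_0$. Put
$\phi_*=\sum_j\Lambda^{-j-1}(\varphi_j\cdot{\bf e})\,{\bf e}$. Then $\phi_j-A^j(\phi_0+\phi_*)\to0$,
so the orbit is asymptotic to that of the point $(\theta,\phi_0+\phi_*)$ of ${\cal A}$.

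The shift $\phi_*$ does not depend on $\phi_0$, and $\nu$ is equivalent to Lebesgue measure. By
Fubini's theorem, Lebesgue almost every point is in the basin of $\mu$. This proves part a) of
Theorem 1.

\section{Chaos at finite resolution}

From now on $\delta$ is small, and gaps and cycles refer to
$$
d=d(\delta)\,,\qquad\mbox{so that}\qquad T\asymp|\ln\delta|^{pn}\,.
$$
We write tangent vectors as $V=(B,U)$, $U=(Z,W)$, according to the three factors of $X$. The
component $Z$ is measured in the frame rotated by the angles $\phi$ of the reference point. For
$x\in{\cal A}$ the map $H_x$, read in these frames, depends only on $\theta$; we call it
${\cal H}_\theta$.

The subspace $B=0$ is invariant, and we study it first. On it, ${\cal H}_\theta$ has a Lipschitz
constant $C_0\ge3$ which is independent of $\ell$ and of $b_0$, because $b\le\Lambda^3$ and the
kicks have $C^2$ norm at most one. Let ${\cal C}$ be the union of the two half-lines through
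$(u(\delta),0)$ and $(-u(-\delta),0)$. The construction has two consequences.

{\it During a gap, $S_2$ does not act and ${\cal C}$ is mapped into itself.} Indeed, the boxes are
then visited only with $|y|\ge d$. The second trajectory has $|w|\le\delta$, so $|y|/d(w)\ge1$ if
$w\neq0$, and $S_2=0$. On ${\cal C}$ it also has $\vartheta=\pm\delta$, so $S_1=0$ and (8) applies.

{\it A regular passage maps ${\cal C}$ into the line $Z=0$.} Indeed, $N\ge cd^{1-n}$ gives
$N\ge N_0$ and $\gamma_N\le\gamma/2$, while fact I gives $\delta<c_2/2N$. At the entrance
$\vartheta=t=\pm\delta$ and $\Gamma_N=1$, so the separation follows (9). At the exit
$d(w_N)=d\,(1+O(\Lambda^{-2N}))$, so again $\Gamma_N=1$. By Lemma 3, the kick $S_2$ then makes the
$z$ coordinates of the two trajectories coincide.

A general vector is not in ${\cal C}$, and the next lemma takes care of all of them at once. Define
the norm
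$$
P(U)=\max\big(|U|,\ \Theta|Z|\big)\,,\qquad \Theta=3^{(K+1)T}\,.
$$
Put $D=2C_0/b_0$. Neither $D$ nor $C_1$ depends on $\ell$, and we now fix $\ell$, so small that in
addition $C_1\ell\ln D\le1/4$.

\medskip\noindent
{\bf Lemma 4} {\it For small $\delta$, the composition of the maps ${\cal H}_\theta$ over a regular
cycle does not increase $P$ on the subspace $B=0$.}

\medskip\noindent
{\it Proof.} Let $P(U_0)=1$ at the beginning of the gap. Let $D_j$ be $D$ raised to the number of
steps, among the first $j$, which start in $\Omega$.

Throughout the gap $|Z_{j+1}|\le3|Z_j|$, hence $|Z_j|\le3^j/\Theta$. Outside $\Omega$ one has
$|W_{j+1}|=b_0|W_j|$, and inside $|W_{j+1}|\le C_0(|W_j|+|Z_j|)$. By induction,
$$
|W_j|\le D_j\big(b_0^{\,j}+3^j/\Theta\big)\,.
$$
Since $b_0^{T/10}=1/\Theta$, we obtain
$$
|U_{T/10}|\le3D_{T/10}\,3^{T/10}/\Theta\,.
\eqno(11)
$$

In the rest of the gap we follow $|U_j|$ and $Y_j={\rm dist}(U_j,{\cal C})\le|U_j|$. A step in
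$\Omega$ multiplies each of them by at most $C_0$. Outside $\Omega$ there are no kicks and, by (2),
${\cal H}_\theta$ differs from the linear map $({\cal L},b_0)$ by $O(\delta)$ in the Lipschitz
sense. Such a step multiplies $|U_j|$ by at most $3$.

It also reduces $Y_j$. The set ${\cal C}$ is a graph over the $u_0$ axis, with Lipschitz constant
$O(\delta)$. The point $U'\in{\cal C}$ having the same $u_0$ coordinate as $U_j$ therefore satisfies
$|U_j-U'|\le(1+O(\delta))Y_j$. As $U_j-U'$ is orthogonal to $u_0$ and ${\cal C}$ is invariant,
$$
Y_{j+1}\le\big(0.4+O(\delta)\big)\,|U_j-U'|\le Y_j/2\,.
$$
The gap ends at a time $T'\in[T,KT]$. Starting from (11), we find
$$
|U_{T'}|\le3D_{T'}\,3^{-T}\,,\qquad \Theta Y_{T'}\le3D_{T'}\,3^{T/10}\,2^{-9T/10}\,,
$$
and both bounds are at most $3D_{T'}e^{-T/2}$.

The passage is a Lipschitz map, with constant $C_0^{N+1}$, which sends ${\cal C}$ into $Z=0$. After
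it, $|U|\le C_0^{N+1}|U_{T'}|$ and $|Z|\le C_0^{N+1}Y_{T'}$. By Lemma 1 and fact I, the final value
of $P$ is at most
$$
3D^{C_1\ell T+N+1}e^{-T/2}\le e^{-T/4+o(T)}\le1\,.\qquad\square
$$

\medskip\noindent
{\it Proof of Theorem 1, b) and c).} Let $x$ be any point whose $\theta$ is in the basin of $\nu$.
These points have full measure for $\mu$ and for Lebesgue measure. Put
$\sigma=\exp(-|\ln\delta|^a)$. Since $pn<a$,
$$
e^{CT}\sigma\to0\quad\mbox{as }\delta\to0\,,\quad\mbox{for every fixed }C\,.
\eqno(12)
$$
Replacing $x_j$ by its projection on ${\cal A}$ changes $H_{x_j}$, and the frame at the next step,
by $O(|(r_j,w_j)|)$. Hence, by (2) and (10), for all large $j$
$$
|V_{j+1}-{\cal H}_{\theta_j}(V_j)|\le2\sigma|V_j|\,.
\eqno(13)
$$
Let $C_2\ge2$ be a Lipschitz constant for the maps ${\cal H}_\theta$ on the whole space, and put
$$
Q(V)=P(U)+\Xi\,|B|\,,\qquad \Xi=\Theta\,C_2^{(K+1)T}\,.
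$$
Then $|V|\le Q(V)\le2\Xi|V|$ and $\Xi=e^{O(T)}$.

Consider a regular cycle, of length $L\le(K+1)T$, with initial vector $V=(B,U)$. Suppose first that
the left side of (13) vanishes. Replacing $B$ by zero changes the final vector by at most
$C_2^L|B|$. By Lemma 4, the final value of $P$ is then at most $P(U)+\Xi|B|=Q(V)$.

The clock is autonomous, so $B_{j+1}=(Dg(\theta_j)+O(\delta))B_j$. Variation of constants and fact
II give
$$
\max_j|B_j|\le T^C|B|+C\delta L\,T^C\max_j|B_j|\,.
$$
Since $T$ grows only like a power of $|\ln\delta|$, this implies $\max_j|B_j|\le2T^C|B|$.

Restoring the errors in (13) changes the final vector by at most $2\sigma L(C_2+1)^L|V|$. By (12),
the $Q$ norm of this change is at most $Q(V)$. Altogether, a regular cycle multiplies $Q$ by at
most a fixed power of $T$.

For an irregular cycle we use the trivial factor $2\Xi(C_2+1)^L\le e^{C(T+N)}$. Up to time $J$ there
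are at most $J/T$ cycles, and fact III bounds the number and the length of the irregular ones. It
also shows that the last, incomplete cycle contributes a factor $e^{o(J)}$. Therefore
$$
\lambda^+_\delta\le C\Big({\ln T\over T}+\gamma\,d^nT+d\Big)\,,
$$
independently of $v_0$ and of the errors. As $d^nT$ is bounded, the right side tends to zero with
$\delta$. This proves b).

Finally, $g$ moves every point along $\omega$. In the absence of errors the component $B_y$ of $V_j$
is thus exactly constant. If it is not zero for $v_0$, then $|V_j|$ is bounded below and
$\lambda^-_\delta\ge0$. This proves c). $\square$

\section{Chaos and noise}

The example rests on an exact cancellation, which randomness should destroy. As in Ledrappier and
Young (1991), we use the noise to push the vector away from the slow directions, and then wait for a
time of order $\ln(1/\sigma)$. The additional point is that the nonlinear terms, of order $\delta$,
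may be much larger than the noise. We control them by comparing two solutions with each other,
rather than with a solution of the linear equation.

\medskip\noindent
{\it Proof of Theorem 2.} Fix $\beta\in(0,1)$. Take $0<\varepsilon<\beta/8k$, smaller than one third
of the distance from $\lambda$ to the next distinct exponent, if there is one. We use the
Oseledets-Pesin reduction theorem (Barreira and Pesin 2007, Ch.~3), on the natural extension if $f$
is not invertible. It provides a constant $M$ and a set $G$ with $\mu(G)>1-\beta$, such that the
following hold along the orbit $x'_i$, $i\ge0$, of each $x'\in G$:
\\
a) there are an invariant splitting $E_i\oplus E'_i$ and norms $\|\cdot\|_i$, equal to the maximum
of the norms of the two components, with $|V|\le\|V\|_i\le Me^{\varepsilon i}|V|$;
\\
b) $Df(x'_i)$ multiplies the norm by a factor between $e^{\lambda-\varepsilon}$ and
$e^{\lambda+\varepsilon}$ on $E_i$, and by at most $e^{\lambda-2\varepsilon}$ on $E'_i$.

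Put $L=\lceil2\beta^{-1}\ln(1/\sigma)\rceil$. Call a time $j\ge1$ good if, for some $x'\in G$,
$$
\|Df(x_{j+i})-Df(x'_i)\|<\sigma\qquad(0\le i<L)\,.
$$
This means that $x_j$ lies in a certain open set containing $G$. The good times therefore have lower
frequency at least $1-\beta$.

Let $j$ be good, and fix the errors $\eta_j,\dots,\eta_{j+L-1}$. By (2), the map
$V\mapsto H_{x_{j+i}}(V)+|V|\eta_{j+i}$ differs from $Df(x'_i)$ by a map with Lipschitz constant at
most $C\delta+2\sigma\le C\sigma^{1/k}$. In the adapted norms this constant is at most
$$
CMe^{\varepsilon L}\sigma^{1/k}\le CM\sigma^{3/(4k)}\,,
$$
which tends to zero. For small $\delta$, each step thus multiplies norms by at most
$e^{\lambda+2\varepsilon}$. Moreover, suppose that the difference of two vectors has an $E_i$
component at least as large as its $E'_i$ component. Then so does the difference of their images,
and its norm grows by a factor at least $e^{\lambda-2\varepsilon}$. The composition $\Phi$ of the
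$L$ maps consequently satisfies
$$
|\Phi(V)|\le Me^{(\lambda+2\varepsilon)L}|V|\,,\qquad
|\Phi(V)-\Phi(V')|\ge M^{-1}e^{(\lambda-3\varepsilon)L}|V-V'|\,,
\eqno(14)
$$
the second inequality whenever $V-V'\in E_0$.

Condition on all the errors except $\eta_{j-1}$. The vector $V_j/|V_{j-1}|$ is then uniform in a
ball of radius $\sigma$, and the homogeneous map $\Phi$ is fixed. By (14), the set where
$|\Phi|\le e^{(\lambda-3\varepsilon-\beta)L}$ meets each line parallel to a given direction of $E_0$
in a set of diameter at most $2Me^{-\beta L}\le2M\sigma^2$. By Fubini's theorem its probability is
at most $CM\sigma$.

Now let
$$
\Delta_j={1\over L+1}\ln{|V_{j+L}|\over|V_{j-1}|}\,.
$$
Since $Df$ is invertible on the closure of the orbit, $|\Delta_j|\le C$, with $C$ independent of
$\beta$. We have just shown that, for good $j$ and small $\delta$, the expectation of $\Delta_j$
given $\eta_0,\dots,\eta_{j-2}$ is within $2\beta$ of $\lambda$.

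In each residue class modulo $L+1$, the deviations of $\Delta_j$ from these conditional expectations
are bounded martingale differences, so their averages tend to zero almost surely. The average of
$\Delta_1,\dots,\Delta_J$ differs from $J^{-1}\ln|V_J|$ by $o(1)$. Hence
$|\lambda^\pm_\delta-\lambda|\le C\beta$ almost surely, and $\beta$ was arbitrary. $\square$

\section{What remains of the objectivity of chaos}

Nothing above affects the definition of $\lambda$ by tangent vectors. What fails is the parallel
between $\lambda$ and $h_{KS}$ as limits of observations at finite resolution. In our example
$h(\epsilon)$ tends to $\ln\Lambda$, while the two-trajectory exponent tends to zero. An observer who
kept refining $\delta$ would see the result settle, and would conclude that the system is not
chaotic.

The scope of the example should be kept in mind. It is dissipative, it is not analytic, and it is
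built on purpose. Its attractor captures almost every orbit, but it is not Lyapunov stable. We do
not know whether the same failure can occur for an analytic map, or for a map preserving an ergodic
volume. We have also treated only rescaling at each step, and not the variant in which one waits for
the separation to cross a threshold.

Theorem 2, on the other hand, needs neither hyperbolicity nor mixing, and it accepts noise as weak
as any fixed power of the resolution. For the two-trajectory method, then, independence from the
observer does not follow from smoothness and determinism alone, but it does follow once the
measurement contains a small stochastic element.

\bigskip\noindent
{\bf References}
\\
\\
{*} Aurell, E., Boffetta, G., Crisanti, A., Paladin, G., Vulpiani, A.
``Predictability in the large: an extension of the concept of Lyapunov exponent''
J. Phys. A {\bf 30}, 1 (1997)
\\
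{*} Barreira, L., Pesin, Ya.
{\it Nonuniform Hyperbolicity} (Cambridge University Press, 2007)
\\
{*} Benettin, G., Galgani, L., Strelcyn, J.-M.
``Kolmogorov entropy and numerical experiments''
Phys. Rev. A {\bf 14}, 2338 (1976)
\\
{*} Bochi, J.
``Genericity of zero Lyapunov exponents''
Ergodic Theory Dynam. Systems {\bf 22}, 1667 (2002)
\\
{*} Bocker-Neto, C., Viana, M.
``Continuity of Lyapunov exponents for random two-dimensional matrices''
Ergodic Theory Dynam. Systems {\bf 37}, 1413 (2017)
\\
{*} Caprara, S., Vulpiani, A.
``Chaos and stochastic models in physics: ontic and epistemic aspects''
arXiv:1605.02550 (2016)
\\
{*} Cassels, J. W. S.
{\it An Introduction to Diophantine Approximation} (Cambridge University Press, 1957)
\\
{*} Cencini, M., Vulpiani, A.
``Finite size Lyapunov exponent: review on applications''
J. Phys. A {\bf 46}, 254019 (2013)
\\
{*} Dubeibe, F. L., Berm\'udez-Almanza, L. D.
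``Optimal conditions for the numerical calculation of the largest Lyapunov exponent for systems of
ordinary differential equations''
Int. J. Mod. Phys. C {\bf 25} (2014), arXiv:1312.5970
\\
{*} Froyland, G., Gonz\'alez-Tokman, C., Quas, A.
``Stochastic stability of Lyapunov exponents and Oseledets splittings for semi-invertible matrix
cocycles''
Comm. Pure Appl. Math. {\bf 68}, 2052 (2015)
\\
{*} Ledrappier, F., Young, L.-S.
``Stability of Lyapunov exponents''
Ergodic Theory Dynam. Systems {\bf 11}, 469 (1991)
\\
{*} Oxtoby, J. C.
``Stepanoff flows on the torus''
Proc. Amer. Math. Soc. {\bf 4}, 982 (1953)
\\
{*} Pugh, C., Shub, M.
``Ergodic elements of ergodic actions''
Compositio Math. {\bf 23}, 115 (1971)
\\
{*} Ruelle, D.
``An inequality for the entropy of differentiable maps''
Bol. Soc. Brasil. Mat. {\bf 9}, 83 (1978)
\\
{*} Tancredi, G., S\'anchez, A., Roig, F.
``A comparison between methods to compute Lyapunov exponents''
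Astron. J. {\bf 121}, 1171 (2001)
\\
{*} Valad\~ao, V. de J., Aurell, E., Boffetta, G., Cencini, M., Musacchio, S., Vulpiani, A.
``Butterfly effects in turbulence: a unified view through the finite size Lyapunov exponent''
arXiv:2607.24715 (2026)
\\
{*} Wang, Y., You, J.
``Examples of discontinuity of Lyapunov exponent in smooth quasiperiodic cocycles''
Duke Math. J. {\bf 162}, 2363 (2013)
\end{document}
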